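\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\s{\sigma}
\def\lm{\lambda}
\def\om{\omega}
\def\ph{\varphi}
\DeclareMathOperator{\ind}{ind}
\title{Existence and linear stability of rotational states for string baryon model ``triangle'' with arbitrary quark masses}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
For the string baryon model ``triangle'' the stability of the simple rotational states has so far been supported by numerical simulation. We prove it in the linear approximation for all quark masses and all energies. Every disturbance stays bounded for all time, apart from a Poincar\'e transformation and a change of the angular velocity. Exactly one oscillation in the rotational plane is slower than the rotation, and its energy is negative. We also find the exact domain of existence of these states and prove their uniqueness. For a closed string with four or more masses, some states of the same kind are unstable.
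\end{abstract}

\section*{Introduction}

A baryon with large orbital momentum may be modelled by three massive points (quarks) tied together with relativistic strings. The strings can form the quark-diquark system q-qq, the chain q-q-q, the Y-configuration or the ``triangle''. Each model has exact solutions describing uniform rotations, which generate quasilinear Regge trajectories \cite{4B}. In the model ``triangle'' one uses the simple states, where the quarks are joined by three smooth arcs of a hypocycloid \cite{Tr,PRTr}.

Stability of the rotations is one criterion for choosing among the models. Spectra of small disturbances have been obtained for the first three of them: q-qq is stable, while q-q-q and Y are not \cite{Quasi,Rev}.

For the ``triangle'', Sharov and Petrov \cite{SP} reduced the initial-boundary value problem to ordinary differential equations and integrated them numerically. They concluded that the simple states are stable for all masses and energies (see also Ref.~\cite{Quasi}). Such evidence covers finitely many parameter values and finite times, and it can miss a slowly growing mode.

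Later analytical work on closed strings with masses dealt with other states. A weak instability was reported for hypocycloidal states with one mass \cite{One}. Central states, in which the triangle is flattened and one quark rests at the center, were studied in Refs.~\cite{Closed,Central} by locating roots of a spectral equation numerically. They were found to be unstable when the central mass is less than the energy of the rest of the system. To our knowledge, no proof of stability has been given for the simple states, even with equal masses.

In this paper we prove that all simple states are linearly stable. We also show that they cease to exist exactly at the threshold of Ref.~\cite{Central}, and that beyond it the central state is linearly stable. The proof counts the negative directions of conserved quadratic forms. This is a known technique of Krein signature theory \cite{KM,BJK}. The new points are the evaluation of these forms at zero frequency and at the rotational frequency, and a geometric inequality special to three quarks.

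In Sect.\,1 we describe the rotational states and settle their existence and uniqueness. In Sect.\,2 the initial-boundary value problem is linearized. Its quadratic forms are calculated in Sect.\,3, and stability is proved in Sect.\,4. The last section treats strings with more than three masses.

\section{Rotational states of the model ``triangle''}

Consider a closed Nambu--Goto string with tension $\gamma$ carrying masses $m_1,\dots,m_N>0$ in Minkowski space with signature $+,-,-,\dots$ For the baryon $N=3$, but we keep the letter $N$ wherever its value plays no role. Between the quark world lines the world surface is extremal. The boundary conditions of Refs.~\cite{Tr,SP} have the invariant form
\begin{equation}
m_j\,\frac{dU_j}{ds}=\gamma\,(T_j^+-T_j^-).\label{eom}
\end{equation}
Here $s$ is the proper time and $U_j$ is the unit velocity of the quark. The unit vectors $T_j^\pm$ are orthogonal to $U_j$, tangent to the following ($+$) and the preceding ($-$) sheet, and directed along the orientation of the string.

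For a state with angular velocity $\Omega$ we use the units $\gamma=\Omega=1$. In orthonormal coordinates the rotational states \cite{Tr,PRTr} are $X^0\equiv t=\tau+\theta\s$, $X^1+iX^2\equiv z=u(\s)e^{i\tau}$, where $u''=-u$ and $\theta$ is the same for all arcs. Orthonormality fixes the moduli of the coefficients of $e^{\pm i\s}$ in $u$ to be $|1\pm\theta|/2$. After a rotation and a shift of $\tau,\s$, each arc therefore becomes
\begin{equation}
t=\tau+\theta\s,\qquad z=e^{i\tau}(\theta\cos\s+i\sin\s),\qquad 0\le\theta<1.\label{arc}
\end{equation}
The sign of $\theta$ is a choice of orientation. The point $\s$ has speed $v=|z|$, and
$$\dot X^2=-X'^2=1-v^2=\kappa^2\cos^2\s\equiv\Gamma^{-2},\qquad \kappa=\sqrt{1-\theta^2},$$
where the dot and the prime are $\partial_\tau$ and $\partial_\s$. We consider arcs without cusps, $|\s|<\pi/2$. Introduce the orthonormal frames $(U,T,n)$ and $(U,e,b)$, written in the components $(t,z)$:
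$$U=\Gamma\dot X,\quad T=\Gamma X',\quad n=\Big(-\tan\s,\frac{e^{i\tau}}{\cos\s}\Big),\quad e=\Big(0,\frac zv\Big),\quad b=\Gamma\Big(v,\frac{iz}v\Big).$$
They satisfy
\begin{equation}
\begin{gathered}
vT=\kappa\sin\s\;e+\theta\,b,\qquad vn=\theta\,e-\kappa\sin\s\;b,\\
\dot n=\Gamma(T-\theta U),\qquad n'=\Gamma(\theta T-U),\\
\dot U=-\Gamma v\,e,\qquad \dot e=\Gamma(b-vU),\qquad \dot b=-\Gamma e.
\end{gathered}\label{frame}
\end{equation}

Let $\theta>0$, and let a quark join the end $\s^-$ of one arc to the beginning $\s^+$ of the next. Continuity of $v$ gives $|\s^+|=|\s^-|$, and Eq.~(\ref{eom}) gives $\kappa(\sin\s^--\sin\s^+)=m\Gamma^2v^2>0$. Hence $\s^\pm=\mp\chi$ with $0<\chi<\pi/2$. The arc from quark $j$ to quark $j+1$ is thus $-\chi_j\le\s\le\chi_{j+1}$. At each quark (we often omit its index)
\begin{equation}
T^\pm=\mp Ce+Sb,\qquad n^\pm=Se\pm Cb,\qquad C^2+S^2=1.\label{Tn}
\end{equation}
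With $h=m\Gamma$ we have
\begin{equation}
vS=\theta,\qquad \Gamma vC=\tan\chi,\qquad h\Gamma v=2C,\qquad h\Gamma^2v^2=2\tan\chi.\label{id}
\end{equation}
Define $\eta\in(0,\pi/2)$ by $r\equiv\tan\eta=\theta^{-1}\tan\chi$. The force balance $h\Gamma v=2C$ may be written in either of the forms
\begin{equation}
m=\frac{\kappa^3}{\theta}\cos\chi\,\sin2\eta,\qquad
\theta=\Theta_m(v)\equiv v\sqrt{1-\frac{m^2v^2}{4(1-v^2)^2}}.\label{mass}
\end{equation}
At fixed $t$ the part $0\le\s\le\chi$ of an arc subtends the polar angle $D=\eta-\theta\chi$. It increases with $\chi$, so $0<D<(1-\theta)\pi/2$. The string closes when $\sum D_j$ is a multiple of $\pi$. For $N=3$ this means
\begin{equation}
D_1+D_2+D_3=\pi.\label{close}
\end{equation}
The solutions of Eqs.~(\ref{mass}), (\ref{close}) are the simple states. We number the quarks so that $m_3\ge m_1,m_2$.

In the central state $\theta=0$, quarks 1 and 2 are at the ends of a doubled straight string, and $\chi_3=v_3=0$. Eqs.~(\ref{frame})--(\ref{id}) remain valid with $S=0$, $C=1$ for $j=1,2$, and with $S=1$, $C=0$, $e=n$, $b=T$ for $j=3$.

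Both existence and stability are governed by the quantities
\begin{equation}
a_j=\chi_j+\cot\chi_j,\qquad
c_j=\big[1-(1+v_j^2)r_j^2\big]\tan\chi_j=\frac{2\theta^2-v_j^2-v_j^4}{\theta^2(1-v_j^2)}\tan\chi_j.\label{ac}
\end{equation}
Put $a=\sum a_j$. Let us show that in every simple state
\begin{equation}
c_1<0,\qquad c_2<0,\qquad c_3\Big(a+\frac1{|c_1|}+\frac1{|c_2|}\Big)<1.\label{key}
\end{equation}
This is clear if all $c_j<0$. Suppose that $c_k\ge0$ for some $k$, so that $\eta_k<\pi/4$. For the other two quarks put $\psi_j=\pi/2-\eta_j$ and $\epsilon_j=\pi/2-D_j=\psi_j+\theta\chi_j$. By Eq.~(\ref{close}) the two $\epsilon_j$ add up to $D_k$, so
$$\psi_j<\epsilon_j<D_k<\eta_k<\pi/4.$$
It follows that $\eta_j>\pi/4$ and $c_j<0$. Also $\sin2\eta_j<\sin2\eta_k$ and $\chi_j>\chi_k$, so $m_j<m_k$ by Eq.~(\ref{mass}). Thus $k=3$.

It remains to treat $c_3>0$. The last inequality (\ref{key}) then reads $k_1+k_2+k_3>0$, where
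\begin{equation}
k_j=\theta\Big(\frac1{c_j}-a_j\Big)=\frac{(1+v_j^2)\,r_j}{1-(1+v_j^2)\,r_j^2}-\theta\chi_j.\label{k}
\end{equation}
Since $\theta\chi_3<\theta^2r_3\le v_3^2r_3$, we have
$$k_3>\frac{r_3}{1-(1+v_3^2)r_3^2}>\frac{r_3}{1-r_3^2}=\tfrac12\tan2\eta_3>\tfrac12\tan(2\epsilon_1+2\epsilon_2).$$
For $j=1,2$ we have $r_j>1$ and
$$-k_j<\frac{r_j}{r_j^2-1}+\theta\chi_j=\tfrac12\tan2\psi_j+\theta\chi_j\le\tfrac12\tan2\epsilon_j.$$
The tangent is superadditive on $(0,\pi/2)$, and (\ref{key}) follows.

Now we fix the masses and solve Eqs.~(\ref{mass}), (\ref{close}). Using $\tan^2\chi=(v^2-\theta^2)/(1-v^2)$, one finds
\begin{equation}
dD_j=g_j\,dv_j-a_j\,d\theta,\qquad \frac{d\Theta_{m_j}}{dv_j}=g_jc_j,\qquad g_j=\frac\theta{v_j}\cot\chi_j>0.\label{dD}
\end{equation}
The function $\Theta_m$ vanishes at $v=0$ and at the root $v^0\in(0,1)$ of $mv=2(1-v^2)$. Between them it has a single maximum, because $c$ has the sign of the decreasing function $2\Theta_m^2/v^2-1-v^2$. At fixed $v$ it decreases with $m$.

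Take $v_3\in(0,v_3^0)$ as a parameter and put $\theta=\Theta_{m_3}(v_3)$. By (\ref{key}), the speeds $v_1,v_2$ must be the roots of $\Theta_{m_j}(v_j)=\theta$ on the descending branches. These roots exist and are continuous in $v_3$ because $m_j\le m_3$. The simple states are therefore the zeros of one continuous function $\Phi(v_3)=\sum D_j-\pi$. At every zero, Eqs.~(\ref{dD}) and (\ref{key}) give
$$\frac{d\Phi}{dv_3}=g_3\Big[1-c_3\Big(a+\frac1{|c_1|}+\frac1{|c_2|}\Big)\Big]>0,$$
so there is at most one zero.

As $v_3\to v_3^0$, all $D_j\to\pi/2$ and $\Phi\to\pi/2$. As $v_3\to0$, we have $\theta\sim v_3$ and $D_3=m_3\theta/2+o(\theta)$, while $v_j\to v_j^0$ and $D_j=\pi/2-\theta a_j+o(\theta)$ for $j=1,2$. Hence $\Phi=\frac12\theta(m_3-m_{cr})+o(\theta)$, where $m_{cr}=2(a_1+a_2)$ is evaluated in the central state. In ordinary units
\begin{equation}
m_{cr}=\sum_{j=1,2}m_j\bigg[\frac1{\sqrt{1-v_j^2}}+\frac{v_j\arcsin v_j}{1-v_j^2}\bigg],\qquad m_j\Omega v_j=2\gamma(1-v_j^2).\label{mcr}
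\end{equation}
This is the energy of the central state minus $m_3$, the threshold found in Ref.~\cite{Central}. We see that $\Phi$ has one zero for $m_3<m_{cr}$ and none for $m_3>m_{cr}$. It has none for $m_3=m_{cr}$ either, since a simple zero would survive a small increase of $m_3$. We have obtained the first result.

\medskip\noindent
(A) {\it For given masses and $\Omega$, a simple state exists if and only if $m_3<m_{cr}$. It is unique up to Poincar\'e transformations and the cyclic order of the quarks.}
\medskip

As $\Omega$ grows, $m_{cr}$ decreases from $\infty$ to $m_1+m_2$. If $m_3\le m_1+m_2$, the simple state exists for all $\Omega$. Otherwise it exists below one critical value of $\Omega$. This locates the flattening of the triangle noted in Refs.~\cite{PRTr,SP}.

\section{Initial-boundary value problem for small disturbances}

We describe a disturbance by normal displacements, in the spirit of Ref.~\cite{CG}, so that no reparametrization modes appear. By reflection symmetry, disturbances in the rotational plane decouple from transverse ones. We begin with the former.

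A disturbed sheet is $X+y\,n$. It is extremal to first order when $y$ obeys the Jacobi equation $\ddot y-y''+(n'^2-\dot n^2)y=0$, which was studied for massless hypocycloidal strings in Ref.~\cite{BKP}. By Eqs.~(\ref{frame}) it is
\begin{equation}
\ddot y-y''+\frac{2y}{\cos^2\s}=0.\label{jac}
\end{equation}
A quark is displaced by $\xi=\rho e+\lm b=w^\pm T^\pm+y^\pm n^\pm$, where
\begin{equation}
y^\pm=S\rho\pm C\lm,\qquad w^\pm=S\lm\mp C\rho.\label{match}
\end{equation}
The quark lies on both sheets if $y^\pm$ are the boundary values of $y$ and the edges are shifted by $\delta\s=\Gamma w^\pm$.

At a shifted edge the variation of the normal has the $T$-component $\Gamma^2\theta w-\Gamma y'$. Hence $\delta T$ has the $n$-component $\Gamma(y'-\Gamma\theta w)$, and the rest of $\delta T$ is along $U$. From Eqs.~(\ref{frame}) we also get
$$\frac{ds}{d\tau}=\frac1\Gamma-\Gamma v\rho,\qquad \delta U=\Gamma\,\nabla\xi,\qquad \nabla\xi\equiv(\dot\rho-\Gamma\lm)\,e+(\dot\lm+\Gamma\rho)\,b.$$
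We multiply Eq.~(\ref{eom}) by $ds/d\tau$, vary it and project onto the plane $(e,b)$:
$$h\nabla^2\xi=2\Gamma vC\rho\,e+(y'^+-\Gamma\theta w^+)\,n^+-(y'^--\Gamma\theta w^-)\,n^-.$$
Here $w^+n^+-w^-n^-=2SC(\lm b-\rho e)$. With Eqs.~(\ref{id}) the boundary conditions become
\begin{equation}
\begin{aligned}
h\big[\ddot\rho-2\Gamma\dot\lm-\Gamma^2(1+v^2+\theta^2)\rho\big]&=S\,(y'^+-y'^-),\\
h\big[\ddot\lm+2\Gamma\dot\rho-\Gamma^2\kappa^2\lm\big]&=C\,(y'^++y'^-).
\end{aligned}\label{bc}
\end{equation}
As a check, take a doubled straight string with two equal masses and $y=e^{i\om\tau}(\tan\s\cos\om\s-\om\sin\om\s)$. Then Eqs.~(\ref{bc}) give $\om^2-\Gamma^2(1+v^2)=2\om\tan\chi\cot\om\chi$, which is the meson equation (41) of Ref.~\cite{Quasi}.

From now on the independent variables are $t$ and $\s$, so that $\dot y=y_t$ and $y'=y_\s+\theta\dot y$. Let $V$ be the space of sets $q=(y;\rho_j,\lm_j)$ in which $y$ and $y_\s$ are square integrable on each arc and $y$ has the boundary values (\ref{match}). We multiply Eq.~(\ref{jac}) by a test function, integrate by parts and use Eqs.~(\ref{bc}). The problem takes the form
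\begin{equation}
M(\ddot q,\tilde q)+B(\dot q,\tilde q)+K(q,\tilde q)=0\qquad\mbox{for all }\tilde q\in V,\label{weak}
\end{equation}
where, with integrals taken over all arcs and sums over all quarks,
\begin{align*}
M(q,\tilde q)&=\kappa^2\!\int y\tilde y\,d\s+\sum h(\rho\tilde\rho+\lm\tilde\lm),\\
B(q,\tilde q)&=\theta\!\int(y\tilde y_\s-y_\s\tilde y)\,d\s+2\sum h\Gamma(\rho\tilde\lm-\lm\tilde\rho),\\
K(q,\tilde q)&=\int\Big(y_\s\tilde y_\s+\frac{2y\tilde y}{\cos^2\s}\Big)d\s-\sum h\Gamma^2\big[(1+v^2+\theta^2)\rho\tilde\rho+\kappa^2\lm\tilde\lm\big].
\end{align*}
For complex disturbances the second argument is conjugated. We write $K(q)=K(q,q)$, and similarly for other forms.

The initial data $\ph=(q,p)$, $p=\dot q$, belong to the product $\mathcal X$ of $V$ and the completion of $V$ in the norm $M^{1/2}$. We put $\|\ph\|^2=K(q)+\mu M(q)+M(p)$, with $\mu$ so large that $K+\mu M$ is coercive. This norm controls the maximal displacement of the string and of the quarks.

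Write Eq.~(\ref{weak}) as $\dot\ph=iA\ph$. If $K$ is replaced by $K+\mu M$, the operator $A$ is symmetric, and it is self-adjoint by the Lax--Milgram lemma applied to $K+(\mu+1)M\pm B$. Its resolvent is compact, because elements of its domain have one more square integrable $\s$-derivative. Returning to $K$ is a bounded perturbation. So the problem has a unique solution for all $t$, and the spectrum of $A$ consists of isolated frequencies $\om$ with finite-dimensional root subspaces.

We shall use two Hermitian forms on $\mathcal X$:
$$H(\ph,\tilde\ph)=M(p,\tilde p)+K(q,\tilde q),\qquad
W(\ph,\tilde\ph)=-i\big[M(p,\tilde q)-M(q,\tilde p)+B(q,\tilde q)\big].$$
The value $H/2$ is the energy of the disturbance in the co-rotating frame. Eq.~(\ref{weak}) gives
\begin{equation}
W(A\ph,\tilde\ph)=H(\ph,\tilde\ph)=W(\ph,A\tilde\ph).\label{WA}
\end{equation}
Hence $A$ is symmetric with respect to both forms, and both are conserved. For real $\om$ we can complete the square:
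\begin{equation}
H(\ph)-\om W(\ph)=M(p-i\om q)+L_\om(q),\qquad L_\om=K+i\om B-\om^2M.\label{HL}
\end{equation}
Let $\ind$ denote the largest dimension of a subspace on which a form is negative definite. By Eq.~(\ref{HL}), $\ind(H-\om W)=\ind L_\om$, and the kernel of $H-\om W$ is the eigenspace of the frequency $\om$.

Both $L_\om$ and $H-\om W$ are compact perturbations of coercive forms. The index of such a form is finite, and it is locally constant while the form is nondegenerate. If such a form is positive definite on a closed subspace, it is coercive there.

\section{Energy of small disturbances}

We first calculate the index of $K=L_0$. This form is positive definite on the subspace $V_1$ where all $\rho_j=\lm_j=0$. The $K$-orthogonal complement $V_0$ of $V_1$ has dimension $2N$. It consists of those $q$ for which $y$ is a static solution of Eq.~(\ref{jac}) on every arc:
$$y=\alpha_j\tan\s+\beta_j(1+\s\tan\s),\qquad y_\s=\frac y{\sin\s\cos\s}-\beta_j\cot\s.$$
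Real $q$ suffice here. If $\chi_j,\chi_{j+1}>0$, then
\begin{equation}
\beta_j(a_j+a_{j+1})=y_j^+\cot\chi_j+y_{j+1}^-\cot\chi_{j+1},\label{beta}
\end{equation}
and the arc contributes to $K$ the amount
$$yy_\s\Big|_{-\chi_j}^{\chi_{j+1}}=\frac{(y_j^+)^2}{\sin\chi_j\cos\chi_j}+\frac{(y_{j+1}^-)^2}{\sin\chi_{j+1}\cos\chi_{j+1}}-\beta_j^2(a_j+a_{j+1}).$$

Let $\theta>0$ and put $x_j=S_j\rho_j\cot\chi_j$. By Eqs.~(\ref{id}) the terms belonging to one quark add up to
$$\frac{2(S^2\rho^2+C^2\lm^2)}{\sin\chi\cos\chi}-h\Gamma^2\big[(1+v^2+\theta^2)\rho^2+\kappa^2\lm^2\big]=2c\,x^2.$$
Summation of Eqs.~(\ref{beta}) shows that the mean of the $\beta_j$ with the weights $a_j+a_{j+1}$ is $\bar\beta=\sum x_j/a$. Therefore on $V_0$
\begin{equation}
K=2F(x)-\sum(a_j+a_{j+1})(\beta_j-\bar\beta)^2,\qquad F(x)=\sum c_jx_j^2-\frac1a\Big(\sum x_j\Big)^2.\label{KF}
\end{equation}
All $x_j$ and $\beta_j$ vanish only for multiples of the infinitesimal rotation
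$$q_0=(\tan\s;\ 0,\ -\Gamma_jv_j).$$
So the $x_j$ and $N-1$ of the differences $\beta_j-\bar\beta$ are coordinates on $V_0$ modulo $q_0$.

For a simple state write $F=c_3x_3^2-G$, where $G=|c_1|x_1^2+|c_2|x_2^2+(\sum x_j)^2/a$ is positive definite. The Cauchy inequality applied to $x_3=\sum x_j-x_1-x_2$ gives
$$x_3^2\le\Big(a+\frac1{|c_1|}+\frac1{|c_2|}\Big)G.$$
By (\ref{key}), $F$ is negative definite.

For the central state, the two arcs adjacent to quark 3 have $\beta=y(0)=\rho_3$. The one that reaches quark $j=1,2$ with the boundary value $y$ contributes $y^2/(\sin\chi_j\cos\chi_j)-2\rho_3y\cot\chi_j+a_j\rho_3^2$. Adding the third arc and the quark terms, we obtain on $V_0$
\begin{equation}
\begin{aligned}
K={}&-\sum_{j=1,2}h_j\Gamma_j^2(1+v_j^2)\rho_j^2-m_3\lm_3^2-(m_3-m_{cr})\rho_3^2\\
&-\frac2{m_{cr}}\Big(\lm_1\cot\chi_1-\lm_2\cot\chi_2-\frac{m_{cr}}2\rho_3\Big)^2.
\end{aligned}\label{Kc}
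\end{equation}
Thus for all simple states, and for central states with $m_3>m_{cr}$,
\begin{equation}
K\le0\ \mbox{ on }V_0,\qquad \ker K=\mathbb Cq_0,\qquad \ind H=\ind K=2N-1.\label{I}
\end{equation}

Next we take the rotational frequency $\om=1$. The integrand of $L_1$ is
$$|y_\s+i\theta y|^2+\Big(\frac2{\cos^2\s}-1\Big)|y|^2=|y_\s+i\theta y-y\tan\s|^2+\big(|y|^2\tan\s\big)_\s.$$
The total derivative gives each quark the term
$$2\tan\chi\,(S^2|\rho|^2+C^2|\lm|^2)=h\Gamma^2\theta^2|\rho|^2+h\tan^2\chi\,|\lm|^2.$$
The quark terms then combine into a square:
\begin{equation}
L_1(q)=\int|y_\s+i\theta y-y\tan\s|^2d\s-2\sum h_j|\Gamma_j\rho_j+i\lm_j|^2.\label{L1}
\end{equation}
Impose the $N+1$ conditions $\lm_j=i\Gamma_j\rho_j$ and $\rho_1=0$. Then $L_1\ge0$. Equality requires $|y|\cos\s$ to be constant on every arc. Since $y_j^\pm=(S_j\pm i\Gamma_jC_j)\rho_j$, we can start from $\rho_1=0$ and go round the string to get $q=0$. So $L_1$ is coercive on a subspace of codimension $N+1$, and
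\begin{equation}
\ind L_\om\le N+1\qquad\mbox{for all real $\om$ close to }1.\label{II}
\end{equation}

Finally we need the disturbance that changes $\Omega$. The dilation $\delta X=X$ has the components $q_d+tq_0$ with $q_d=(\theta;\,v_j,\,0)$. It satisfies Eq.~(\ref{jac}) and the second Eq.~(\ref{bc}), and it leaves the residual $hv$ in the first. Hence
$$K(q_d,\tilde q)+B(q_0,\tilde q)=f(\tilde q)\equiv\sum h_jv_j\tilde\rho_j.$$
The functional $f$ vanishes on $V_1$ and on $\ker K=\mathbb Cq_0$, so $f=K(q_f,\cdot)$ for some $q_f\in V_0$. Then $q_d-q_f+tq_0$ solves Eq.~(\ref{weak}). It describes the neighbouring rotational state with a different $\Omega$. In $\mathcal X$ it is $\ph_1+t\ph_0$, where $\ph_0=(q_0,0)$ and $\ph_1=(q_d-q_f,q_0)$. We have
\begin{align*}
M(q_0)&=\sum\big[2\kappa^2(\tan\chi-\chi)+2\tan\chi\big],\\
K(q_d)&=\sum2(\theta^2-1-v^2)\tan\chi,\\
f(q_d)&=\sum hv^2=\sum2(1-v^2)\tan\chi.
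\end{align*}
Substitution into $H(\ph_1)=M(q_0)+K(q_d)-2f(q_d)+K(q_f)$ gives
\begin{equation}
H(\ph_1)=K(q_f)-\sum(2\kappa^2\chi_j+h_jv_j^2).\label{III}
\end{equation}
Under conditions (\ref{I}) this number is negative.

\section{Stability of the rotational motions}

Assume (\ref{I}). Take an interval $0<\om_1<\om<\om_2$ whose ends are not frequencies. Let $Z$ be the sum of the root subspaces of the real frequencies in it, and let $Z'$ be the complementary spectral subspace. They are orthogonal with respect to $H$ and $W$, since $A$ is symmetric for both forms. Let $H$ have $n_+$ positive and $n_-$ negative squares on $Z$.

On $Z'$ the form $H-\om W$ is nondegenerate for $\om_1\le\om\le\om_2$, so its index there is constant. On $Z$ it is nondegenerate for all $\om\le\om_1$ and all $\om\ge\om_2$, and $W$ is nondegenerate by Eq.~(\ref{WA}). For $\om\le\om_1$ it therefore has the signature of $H$, which equals that of $W$ (let $\om\to-\infty$). For $\om\ge\om_2$ it has the opposite signature, that of $-W$. This gives the counting rule (compare Ref.~\cite{KM})
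\begin{equation}
\ind L_{\om_1}-\ind L_{\om_2}=n_--n_+.\label{count}
\end{equation}

Let $Z_s$ correspond to all frequencies in $(0,1)$ and $Z_1$ to the frequency $1$. Denote the numbers of squares of $H$ on them by $n_\pm^s$ and $n_\pm^1$. Complex conjugation gives subspaces $\bar Z_s,\bar Z_1$ with the opposite frequencies and the same signatures of $H$. Let $Y$ be the spectral complement of these four subspaces. It contains $\ph_1$, and $H(\ph_1)<0$. Hence (\ref{I}) implies
\begin{equation}
2n_-^s+2n_-^1+1\le2N-1.\label{up}
\end{equation}
For small $\om_1$ we have $\ind L_{\om_1}\ge2N-1$ by continuity. We take $\om_2$ just below and just above $1$, and obtain from (\ref{II}) and (\ref{count})
\begin{equation}
n_-^s-n_+^s\ge N-2,\qquad n_-^s-n_+^s+n_-^1-n_+^1\ge N-2.\label{low}
\end{equation}

The translation $\delta X^1=1$, $\delta X^2=i$ is a solution of the form $e^{it}q_T$. The boost $\delta X^0=z$, $\delta X^1=t$, $\delta X^2=it$ is a solution of the form $e^{it}(tq_T+q_B)$. So $Z_1$ contains a growing solution, and the conserved form $H$ cannot be definite on it: $n_\pm^1\ge1$. The inequalities (\ref{up}) and (\ref{low}) now leave one possibility,
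\begin{equation}
n_-^s=N-2,\qquad n_+^s=0,\qquad n_-^1=n_+^1=1.\label{sig}
\end{equation}

Thus $Z_1\oplus\bar Z_1$ contains only translations and boosts. On $Z_s\oplus\bar Z_s$ the conserved form $-H$ is positive definite. On $Y$ the index of $H$ is $1$, so
$$Y=\mathbb C\ph_1\oplus Y_+,\qquad Y_+=\{\ph\in Y:\ H(\ph,\ph_1)=0\},$$
and $H\ge0$ on $Y_+$, with equality only on $\ker H=\mathbb C\ph_0$.

The subspace $Y_+$ is invariant, because $\ph_1$ evolves into $\ph_1+t\ph_0$. From $\ph_0=iA\ph_1$ and Eq.~(\ref{WA}) we get $W(\ph,\ph_0)=0$ on $Y_+$, so $W(\ph,\ph_1)$ is conserved there. Moreover $W(\ph_0,\ph_1)=iH(\ph_1)\ne0$. Therefore
$$H(\ph)+|W(\ph,\ph_1)|^2$$
is a conserved positive definite form on $Y_+$, and it is equivalent to $\|\ph\|^2$. Altogether, on $Z_s\oplus\bar Z_s\oplus Y_+$ the evolution is unitary in an equivalent norm. Its frequencies are real and its eigenvectors form a basis.

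A transverse displacement $\zeta$ is continuous along the string. It satisfies $\ddot\zeta=\zeta''$, and Eq.~(\ref{eom}) gives $h\ddot\zeta=\zeta'^+-\zeta'^-$ at the quarks. This is Eq.~(\ref{weak}) with
$$M(\zeta)=\kappa^2\!\int\zeta^2d\s+\sum h_j\zeta_j^2,\quad B=\theta\!\int(\zeta\tilde\zeta_\s-\zeta_\s\tilde\zeta)\,d\s,\quad K(\zeta)=\int\zeta_\s^2d\s.$$
The test function $1$ shows that $M(\zeta,1)$ is linear in $t$. We make it zero by subtracting a translation and a boost. The conserved energy $M(\dot\zeta)+K(\zeta)$ then bounds the whole norm by the Poincar\'e inequality.

Call a disturbance trivial if it is a combination of an infinitesimal Poincar\'e transformation and a change of $\Omega$. We have proved the main result.

\medskip\noindent
(B) {\it Every simple state of the model ``triangle'', with any positive quark masses and any energy, is linearly stable. So is every central state with $m_3>m_{cr}$. Namely, all frequencies are real, and every solution of the linearized problem is the sum of a trivial disturbance and a remainder $\hat\ph$ with
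$$\|\hat\ph(t)\|\le{\rm const}\,\|\ph(0)\|\qquad\mbox{for all }t,$$
where the constant depends only on the state. Among the nontrivial planar modes exactly one has $0<\om<\Omega$, and its energy is negative. All the others have $\om>\Omega$ and positive energy.}
\medskip

Here $\om$ is measured in the co-rotating frame, and the pair $\pm\om$ counts as one mode.

Results (A) and (B) give a stable state for all masses and all $\Omega$, except when $m_3=m_{cr}$. At that value the frequencies of the central state are still real, by continuity in $m_3$. However, the form (\ref{Kc}) acquires a second real null vector $q_2$. Since $B(q_0,q_2)=f(q_2)=0$, the equation $K(q_3,\cdot)=-B(q_2,\cdot)$ is solvable, and $q_3+tq_2$ is a nontrivial solution that grows linearly. So this value has to be excluded.

Ref.~\cite{Central} also reports complex frequencies for some central states with $m_3>m_{cr}$, which (B) rules out. The two calculations start from different boundary conditions. In that paper the central world line carries two parameters, $\tau$ and $\tau^*(\tau)$, and its Eq.~(3) contains the force $X'(\tau^*,2\pi)$. Since $T^-ds=X'(\tau^*,2\pi)\,d\tau^*$, Eq.~(\ref{eom}) requires the additional factor $d\tau^*/d\tau$ in this term. The factor equals 1 for the rotation itself, but it contributes at first order once $\tau^*-\tau$ is allowed to vary.

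\section{Closed string with more than three masses}

For a cusp-free state with $\theta>0$ and any $N\ge3$, the argument of Sects.\,2--4 needs only that $F$ be negative definite. This holds if all $c_j<0$, that is, if $v_j^2(1+v_j^2)>2\theta^2$. Closure and the bound $D_j<(1-\theta)\pi/2$ give $\theta<1-2/N$. Hence all states with
\begin{equation}
v_j^2(1+v_j^2)\ge2(1-2/N)^2,\qquad j=1,\dots,N,\label{fast}
\end{equation}
are linearly stable, with $N-2$ modes of negative energy.

Slow states behave differently. Let $N\ge4$, and put $l=3$ for even $N$ and $l=2$ for odd $N$. Take $l$ of the angles $\eta_j$ equal to $50^\circ$ and the others equal to each other, with $\sum\eta_j=\pi$. The other angles are less than $45^\circ$. Their values of $\tan2\eta_j$ add up to at most $3\tan60^\circ$, by convexity, so $\Sigma\equiv\sum\tan2\eta_j<0$. For small $\theta$ we restore the closure condition by changing one angle by $O(\theta^2)$, and we define the masses by Eq.~(\ref{mass}).

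As $\theta\to0$, Eqs.~(\ref{ac}) and (\ref{k}) give
$$c_j\sim\theta r_j(1-r_j^2),\qquad R\equiv a-\sum\frac1{c_j}\sim-\frac\Sigma{2\theta}>0.$$
The forms $\sum c_jx_j^2-\varepsilon(\sum x_j)^2/a$ have the determinants $(1-\frac\varepsilon a\sum c_j^{-1})\prod c_j$, which do not vanish for $0\le\varepsilon\le1$. Hence $\ind F=l$. By Eq.~(\ref{KF}), $\ker K=\mathbb Cq_0$, and $k\equiv\ind H=N-1+l$ is even.

On $V_0$ we have $f=\sum f_jx_j$ with $f_j=h_jv_j^2r_j\sim2\theta r_j^2$. Inverting $F$, we find
$$2K(q_f)=\sum\frac{f_j^2}{c_j}+\frac1R\Big(\sum\frac{f_j}{c_j}\Big)^2=2\theta\sum(r_j^2-1)\tan2\eta_j+o(\theta)=-4\theta\sum r_j+o(\theta).$$
So $H(\ph_1)<0$ by Eq.~(\ref{III}).

The quotient $\mathcal X/\mathbb C\ph_0$ with the form $H$ is a Pontryagin space with $k$ negative squares, and $A$ is self-adjoint in it. The eigenspace of $\om=0$ is spanned by $\ph_1$. It is the whole root subspace because $H(\ph_1)\ne0$. By Pontryagin's theorem \cite{Pont}, a self-adjoint operator in such a space has a $k$-dimensional invariant subspace on which $H\le0$.

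Suppose that all frequencies are real. Then this subspace lies in a finite sum of root subspaces, which we may take to be symmetric under $\om\to-\om$ and to include $\om=0$. On that sum $H$ is nondegenerate, so its index is $k$. But the index is odd, since $\om=0$ contributes $1$ and the frequencies $\pm\om$ contribute equally. This contradiction shows that there is a pair of complex conjugate frequencies, and we arrive at the last result.

\medskip\noindent
(C) {\it For every $N\ge4$ the cusp-free hypocycloidal states satisfying (\ref{fast}) are linearly stable, but there are also cusp-free hypocycloidal states with exponentially growing disturbances.}

\section*{Conclusion}

The stability of the simple rotational states of the model ``triangle'', inferred in Ref.~\cite{SP} from numerical examples, has been proved in the linear approximation for all quark masses and energies. A simple state exists, and is unique, exactly when the largest mass is below the value (\ref{mcr}). Above this value the central state is stable. Three is the largest number of masses for which all cusp-free hypocycloidal states are stable.

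The proof also shows why a simple state can be stable without being a minimum of the energy. It has one mode of negative energy, and the rotational frequency always separates this mode from the planar modes of positive energy, so their frequencies cannot collide.

Because of this mode, energy conservation does not yield Lyapunov stability for the full nonlinear equations, and we do not claim it. The exotic states with cusps, where Eq.~(\ref{jac}) is singular, also remain outside our analysis.

\begin{thebibliography}{99}
\bibitem{4B} G.\,S. Sharov, Four various string baryon models and Regge trajectories, hep-ph/9809465.
\bibitem{Tr} G.\,S. Sharov, Teor. Mat. Fiz. {\bf113}, 68 (1997); {\bf114}, 277 (1998).
\bibitem{PRTr} G.\,S. Sharov, Phys. Rev. D {\bf58}, 114009 (1998), hep-th/9808099.
\bibitem{Quasi} G.\,S. Sharov, Phys. Rev. D {\bf62}, 094015 (2000), hep-ph/0004003.
\bibitem{Rev} G.\,S. Sharov, String models, stability and Regge trajectories for hadron states, arXiv:1305.3985.
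\bibitem{SP} G.\,S. Sharov and V.\,P. Petrov, Initial-boundary value problem and stability of solutions for string baryon model ``triangle'', hep-ph/9903429.
\bibitem{One} G.\,S. Sharov, Unstable states for closed string with massive point, hep-th/0603252.
\bibitem{Closed} G.\,S. Sharov, Closed string with masses in models of baryons and glueballs, arXiv:0712.4052.
\bibitem{Central} G.\,S. Sharov, Unstable rotational states of closed string with massive points, arXiv:0802.3032.
\bibitem{KM} R. Koll\'ar and P.\,D. Miller, Graphical Krein signature theory and Evans--Krein functions, arXiv:1209.3185.
\bibitem{BJK} J. Bronski, M.\,A. Johnson and T. Kapitula, An instability index theory for quadratic pencils and applications, arXiv:1207.3764.
\bibitem{CG} R. Capovilla and J. Guven, Deformations of extended objects with edges, math-ph/9804002.
\bibitem{BKP} S. Bhattacharya, S. Kar and K.\,L. Panigrahi, Perturbations of spiky strings in flat spacetimes, arXiv:1610.09180.
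\bibitem{Pont} L.\,S. Pontryagin, Izv. Akad. Nauk SSSR, Ser. Mat. {\bf8}, 243 (1944).
\end{thebibliography}

\end{document}
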